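# Schubert calculus of partial flag manifolds beyond the standard Chern–Simons levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ring of half-BPS lines of the 3d GLSM for a partial flag manifold. The non-abelian Chern–Simons (CS) levels range over an explicit window, and the abelian and mixed levels are arbitrary. We construct a level-dependent Schubert basis and its dual in closed form, so that each Littlewood–Richardson coefficient is one term of one three-point function. In the non-equivariant limit we prove that these coefficients have alternating signs, extending a recent theorem for the standard levels. The proof writes the CS term as a log canonical combination of theta divisors on a parabolic hyperquot scheme.

## 1 Introduction

The 3d $\mathcal N=2$ quiver with Higgs branch $X={\rm Fl}(k_1,\dots,k_s;n)$ has a ring of line operators that depends on its CS levels. At the standard levels this ring is ${\rm QK}_T(X)$, and the parabolic Whitney polynomials $\mathfrak W_w$ represent its Schubert classes [2, 3]. Duan, Khlaif and Zou [1] compute its structure constants by Gröbner bases, and its dual Schubert classes by inverting the topological metric, in examples with $n\le4$. They ask for a general formula for the dual classes. They also ask how the Schubert representatives change with the levels. We address both questions for every $X$.

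**Earlier work.** At the standard levels, closed formulas for the dual basis are known for cominuscule spaces [4]. Buch, Chaput, Mihalcea and Perrin [5] recently proved equivariant sign alternation in ${\rm QK}_T(G/P)$; see also [6] for $G/B$. At other levels there are Wilson line presentations and examples for Grassmannians [7], a proposed dictionary with Ruan–Zhang level structures [8], and an integrable model for Grassmannians [9]. One special level gives the Verlinde algebra [10]. We know of no general dual basis or sign theorem away from the standard levels.

**Results.** Put $k_0=0$, $k_{s+1}=n$ and $r_m=k_m-k_{m-1}$. Let $a_\ell$ be the shift of the non-abelian level of $U(k_\ell)$ from its standard value. Our only assumption is
$$-r_m\le a_m+\dots+a_{m'-1}<r_{m'}\qquad(1\le m<m'\le s+1).\tag{1.1}$$
We define explicit Laurent polynomials $\mathfrak W_w^\mu$ and $\mathfrak V_w^\mu$, for $\mu\in\mathbb Q^s$, and an explicit matrix $B$. We prove
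$$\mathfrak W_u^0\,\mathfrak W_v^0=\sum_{w,d}\big\langle \mathfrak W_u^0\,\mathfrak W_v^0\,\mathfrak V_w^{dB}\big\rangle_d\;q^d\,\mathfrak W_w^{dB},\tag{1.2}$$
where $\langle\cdot\rangle_d$ is the $q^d$ term of the correlator. Non-equivariantly, the coefficients alternate in sign. If $B$ has nonnegative entries, the structure constants of the fixed basis $\{\mathfrak W^0_w\}$ alternate too. At the standard levels $B=0$, $\mathfrak W_w^0=\mathfrak W_w$, and the $\mathfrak V_w^0$ are the dual Schubert lines. At other levels the unmodified $\mathfrak W_w$ can fail to alternate.

**Method.** Deducing signs from Kawamata–Viehweg vanishing is Brion's idea [11], also used in [5]. Our polynomials are degenerate weight functions in the sense of [12], with exponents rounded as for stable envelopes with a slope [13]. The new ingredient is the treatment of the CS term, which is not anti-nef in general.

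**Plan of the paper.** Section 2 sets up the A-model. Section 3 states the results and section 4 proves them. Section 5 gives examples and section 6 concludes. Appendix A proves the log canonicity statement.

## 2 Ingredients of the 3d A-model with shifted levels

### 2.1 The quantum ring in terms of Bethe equations

We follow the conventions of [1], with $x^{(s+1)}=y$. Let $c_{\ell\ell}\in\mathbb Z$ be the shift of the abelian level of $U(k_\ell)$, and $c_{\ell\ell'}\in\mathbb Z$ the shift of the mixed level. After absorbing signs into $q_\ell$, the Bethe equations are $\mathsf P_\ell(x_i^{(\ell)})=0$, where
$$\mathsf P_\ell(z)=\prod_j\Big(1-\frac z{x_j^{(\ell+1)}}\Big)-(-1)^{k_\ell-1}q_\ell\,\frac{z^{k_\ell+a_\ell}}{\det x^{(\ell)}}\prod_{\ell'}(\det x^{(\ell')})^{c_{\ell\ell'}}\prod_j\Big(1-\frac{x_j^{(\ell-1)}}z\Big).$$
Let $\Lambda$ be the ring of Laurent polynomials over $\mathbb Z[y^{\pm1}]$ that are symmetric in each $x^{(\ell)}$, $\ell\le s$. To discard coincident roots we require that $\prod_i(z-x_i^{(\ell)})$ divide $\mathsf P_\ell(z)$. Equivalently, we divide by the ideal $\mathcal I$ generated by
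$$\sum_i\frac{(x_i^{(\ell)})^h\,\mathsf P_\ell(x_i^{(\ell)})}{\prod_{j\ne i}(1-x_i^{(\ell)}/x_j^{(\ell)})},\qquad h\in\mathbb Z.\tag{2.1}$$
The ring $\mathcal R=\Lambda[[q]]/\mathcal I$ is the Bethe ring completed at $q=0$. It keeps the vacua that tend to the Higgs branch. These are all the vacua when the levels lie in the geometric window.

Let $b_1,\dots,b_{s+1}$ be the integers with $b_{\ell+1}-b_\ell=a_\ell$ and $\min b_m=0$. Set $t_m=b_m/r_m$. Comparing $m$ with an index where $b$ vanishes, (1.1) gives
$$0\le t_m\le1,\qquad\text{and there is no pair }m<m'\text{ with }t_m=0,\ t_{m'}=1.\tag{2.2}$$
The matrix $B$ agrees with $c$ except for the entries
$$B_{\ell\ell}=c_{\ell\ell}-t_\ell-t_{\ell+1},\qquad B_{\ell,\ell+1}=c_{\ell,\ell+1}+t_{\ell+1},\qquad B_{\ell+1,\ell}=c_{\ell+1,\ell}+t_{\ell+1}.$$
Degrees $d\in\mathbb N^s$ are row vectors, and $|d|=\sum_\ell d_\ell(k_{\ell+1}-k_{\ell-1})$. Inequalities between vectors or matrices are entrywise.

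### 2.2 Genus-0 correlation functions

The hyperquot scheme ${\rm HQ}_d$ parametrizes chains of subsheaves $S_1\subset\dots\subset S_{s+1}=\mathcal O^n$ on $\mathbb P^1$, with $S_\ell$ of rank $k_\ell$ and degree $-d_\ell$. Put $Q_m=S_m/S_{m-1}$. Writing line bundles additively, define
$$\lambda(E)=\det R\Gamma(\mathbb P^1,E(-1)),\qquad A_\ell=-\det S_\ell|_p,\qquad \mathcal D_d=-\sum_\ell a_\ell\lambda(S_\ell)-(dc)\cdot A.$$
The class $A_\ell$ is independent of $p\in\mathbb P^1$. It is nef, being the pullback of $\mathcal O(1)$ under the Plücker map to $\mathbb P(\wedge^{k_\ell}\mathbb C^n\otimes H^0(\mathcal O(d_\ell)))$.

We define the correlator by its flux expansion, as in [14]:
$$\langle f\rangle=\sum_dq^d\,\chi_T\big({\rm HQ}_d,\ \mathcal D_d\otimes f(S_\bullet|_p)\big),\qquad f\in\Lambda.$$
We extend it linearly in $q$, and write $\langle f\rangle_d$ for the coefficient of $q^d$.

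**Parabolic sheaves.** Let $\Sigma\subset\mathbb P^1$ be finite. A parabolic sheaf is a coherent sheaf on an orbifold line with orbifold points $\Sigma$. Near $p\in\Sigma$ it is a chain $\dots\to E^{j+1}\to E^j\to\cdots$, periodic up to twisting by $\mathcal O(-p)$. We call the $E^j$ *lattices* and the maps *steps*. A parabolic bundle is a bundle $E^1$ with a flag in each fibre $E^1|_p$.

This category has ${\rm Ext}^2=0$ [15]. Hence its moduli stacks are smooth of dimension $-\chi(E,E)$, and the stack of extensions is smooth over the stack of pairs (subobject, quotient). If $e_i^p$ and $f_i^p$ are the degrees of the $i$-th steps of $E$ and $F$, then
$$\chi(E,F)=\chi(E^1,F^1)-\sum_p\sum_{j<i}e_i^pf_j^p.\tag{2.3}$$

**Lemma 1.** *Let $\mathcal Z$ parametrize flags $F^p$ in $\mathbb C^n$, for $p\in\Sigma$, together with chains of parabolic subsheaves $S_1\subset\dots\subset S_{s+1}=(\mathcal O^n,F)$ of fixed numerical classes. Then $\mathcal Z$ is smooth over the product of the moduli stacks of the $Q_m$. For general flags, the fibre $Z$ is empty or smooth and projective of pure dimension $\sum_{m<m'}\chi(Q_m,Q_{m'})$.*

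*Proof.* The stack of all chains is smooth over that product, and has dimension $-\sum_{m\le m'}\chi(Q_{m'},Q_m)$. It contains $[\mathcal Z/GL_n]$ as an open substack. The flags modulo $GL_n$ have dimension $-\chi(S_{s+1},S_{s+1})$. Subtract, and apply generic smoothness. ∎

Taking $\Sigma=\emptyset$ shows that ${\rm HQ}_d$ is smooth of dimension $\dim X+|d|$.

**Proposition 2.** *The correlator vanishes on $\mathcal I$. Any lift of a basis of ${\rm K}_T(X)=\mathcal R/(q)$ is a basis of $\mathcal R$ over $\mathbb Z[y^{\pm1}][[q]]$.*

*Proof.* Let $Y$ parametrize chains in ${\rm HQ}_d$ together with a sheaf $S_\ell\subset S_\ell^+\subset S_{\ell+1}$ such that $L=S_\ell^+/S_\ell$ has length one at $p$. Let $d'$ be $d$ with $d_\ell$ lowered by one. Then $Y$ is a zero locus in two ways:

- In the bundle of lines $L\subset S_\ell|_p$ over ${\rm HQ}_d$, it is cut out by $L\to S_{\ell+1}|_p$.
- In the bundle of quotient lines $S_\ell^+|_p\to L$ over ${\rm HQ}_{d'}$, it is cut out by $S_{\ell-1}|_p\to L$.

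Apply Lemma 1 with two steps at $p$, of degrees $(1,k_\ell-1)$ for $S_\ell^+$ and $(0,k_{\ell'})$ for the other sheaves. It gives $\dim Y=\dim{\rm HQ}_{d'}+k_\ell-1-k_{\ell-1}$. This is the expected dimension in both descriptions, so both Koszul complexes are exact.

On $Y$ we have $[S_\ell|_p]=[S_\ell^+|_p]$ and $\mathcal D_d=\mathcal D_{d'}+a_\ell L-\sum_{\ell'}c_{\ell\ell'}A_{\ell'}$. Compute $\chi_T(Y,\mathcal D_d\otimes L^h\otimes f)$ by pushing forward in the two ways, and use
$$\prod_{j\ne i}(1-x_i/x_j)=(-1)^{k_\ell-1}\frac{x_i^{k_\ell}}{\det x}\prod_{j\ne i}(1-x_j/x_i).$$
The resulting identity says that $f$ times (2.1) has zero correlator.

At $q=0$, the relations say that the characteristic polynomial of $S_\ell$ divides that of $S_{\ell+1}$. This presents ${\rm K}_T(X)$. Lifts of a basis generate $\mathcal R$ by completeness. They are independent because their Gram matrix reduces to the perfect Euler pairing of $X$. ∎

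## 3 Twisted Schubert lines and their duals

### 3.1 The polynomials

Let $w$ be a minimal coset representative, of length $|w|$. Put $I_m=\{w(k_{m-1}+1),\dots,w(k_m)\}$ and $J_\ell=I_1\cup\dots\cup I_\ell$. Label the variables $x^{(\ell)}_i$ by $i\in J_\ell$. For integers $\kappa_{\ell,i}$ define
$$W_w[\kappa]={\rm Sym}\prod_{\ell=1}^s\prod_{i\in J_\ell}\left[\Big(\frac{x_i^{(\ell)}}{x_i^{(\ell+1)}}\Big)^{\kappa_{\ell,i}}\frac{\prod_{j\in J_{\ell+1},\,j<i}(1-x_i^{(\ell)}/x_j^{(\ell+1)})}{\prod_{j\in J_\ell,\,j<i}(1-x_i^{(\ell)}/x_j^{(\ell)})}\right]\in\Lambda,\tag{3.1}$$
where Sym sums over the Weyl group of the gauge group. Define $\overline W_w[\kappa]$ by the same formula with $j>i$ in place of $j<i$.

**Lemma 3.** *$W_w[0]$ is the parabolic Whitney polynomial $\mathfrak W_w$.*

*Proof.* The $\mathfrak W_w$ are obtained by isobaric divided differences in $y$ from the polynomial $\prod_\ell\prod_i\prod_{j\in I_{\ell+1}}(1-x_i^{(\ell)}/y_j)$ of the longest $w$ [3].

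If $h(u_1,\dots,u_k)$ has degree at most $k-j$ in $u_j$, then
$${\rm Sym}_u\Big[h(u)\prod_{j<i}\frac{u_i-v_j}{u_i-u_j}\Big]=h(v).$$
Indeed, both sides obey the same degree bounds in $v$, and they agree when $v$ is a permutation of $u$. Apply this with $u=1/x^{(\ell)}$ and $v=1/y$, for $\ell=s,\dots,1$ in turn. This proves the lemma for the longest $w$.

In general, let $\Omega_w\subset\bigoplus_\ell{\rm Hom}(\mathbb C^{k_\ell},\mathbb C^{k_{\ell+1}})$ be the closure of the set of injective chains lying in the Schubert cell of $w$. Chains of filtered maps, together with complete flags on the $\mathbb C^{k_\ell}$ indexed by $J_\ell$, form a resolution of $\Omega_w$. The pushforward of its structure sheaf is $W_w[0]$. Up to smooth maps, $\Omega_w$ is an orbit closure for an equioriented type A quiver, so it has rational singularities [16]. Thus $W_w[0]=[\mathcal O_{\Omega_w}]$. If $s_jw<w$, the sweep of $\Omega_w$ by the $j$-th minimal parabolic subgroup maps birationally onto $\Omega_{s_jw}$. This gives the divided difference recursion. ∎

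For $\mu\in\mathbb Q^s$, $i\in I_m$ and $m\le\ell\le s$, set
$$g^\mu_{\ell,i}=\tau_{\ell+1}(i)-\tau_m(i)+\mu_m+\dots+\mu_\ell,\qquad \tau_m(i)=t_m\Big(\#\{j\in I_m:j\ge i\}-\frac{r_m+1}2\Big).$$
The *twisted Schubert lines* and their *duals* are
$$\mathfrak W_w^\mu=W_w\big[\lceil g^\mu_{\ell,i}\rceil\big],\qquad \mathfrak V_w^\mu=\overline W_w\big[1-\lceil g^\mu_{\ell,i}+t_{\ell+1}\rceil\big].\tag{3.2}$$

### 3.2 Duality and signs

Give $q^d\mathfrak W_w^\mu$ the degree $|d|+|w|$. An expansion of an element of degree $e$ is *alternating* if each term of degree $e'$ has a coefficient in $(-1)^{e'-e}\mathbb N$.

**Theorem 4.** *Assume (1.1), and let $c$ be arbitrary.*

**(a)** *For all $\mu$ and $d$, equivariantly,*
$$\langle\mathfrak W_u^\mu\,\mathfrak V_w^{\mu+dB}\rangle_d=\delta_{uw}\,\delta_{d,0}.$$

**(b)** *For each $\nu\in\mathbb Q^s$ the $\mathfrak W_w^\nu$ form a basis of $\mathcal R$, and every $f\in\mathcal R$ satisfies*
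$$f=\sum_{w,d}\langle f\,\mathfrak V_w^{\nu+dB}\rangle_d\;q^d\,\mathfrak W_w^{\nu+dB}.\tag{3.3}$$

**(c)** *At $y=1$, the expansion (3.3) is alternating in each of these cases:*

1. *$f=\mathfrak W_u^\mu\,\mathfrak W_v^{\mu'}$ and $\nu\le\mu+\mu'$;*
2. *$f=\mathfrak W_u^\mu$ and $\nu\le\mu$;*
3. *$f=\mathfrak W_u^\nu\,\mathfrak W_v$ and $t_2=\dots=t_{s+1}=0$.*

Formula (1.2) is a special case. At the standard levels, (a) says that the dual Schubert line of $w$ is simply $\overline W_w[1]$.

**Corollary 5.** *Assume also that $B\ge0$ and $y=1$.*

1. *For every $\mu\ge0$, the basis $\{\mathfrak W_w^\mu\}$ has alternating structure constants.*
2. *If $t_2=\dots=t_{s+1}=0$, every unmodified line $\mathfrak W_v$ acts with alternating signs on the basis $\{\mathfrak W^\mu_w\}$, for every $\mu$.*
3. *If $a=(-1,0,\dots,0)$, the unmodified lines themselves have alternating structure constants.*

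*Proof.* For 1 and 2, expand with $\nu=\mu$. Since $dB\ge0$, case (c2) rewrites each $\mathfrak W_w^{\mu+dB}$ as an alternating combination of the $q^e\mathfrak W_{w'}^{\mu+eB}$. Terms with $e=0$ lie in the fixed basis, and the others have higher order in $q$. Repeated substitution therefore converges and preserves the signs.

For 3, we have $t=(1/k_1,0,\dots,0)$. Take $\mu=(-t_1(k_1-1)/2,0,\dots,0)$. Then every $g^\mu_{\ell,i}$ lies in $(-1,0]$, so $\mathfrak W_w^\mu=\mathfrak W_w$, and 2 applies. ∎

## 4 Correlators from parabolic hyperquot schemes

### 4.1 Line insertions as parabolic structures

Take $\Sigma=\{0,\infty\}$ or $\{0,1,\infty\}$. Attach $u$ to $0$, $v$ to $1$, and $w$ to $\infty$. At $\infty$ we reverse the order of $\{1,\dots,n\}$. Formulas below are written for a finite point.

Over ${\rm HQ}_d$, choose complete flags in all the $S_\ell|_p$, with graded pieces $L^p_{\ell,i}$ for $i\in J_\ell$. The $j$-th lattice of $S_\ell$ consists of the sections whose value at $p$ lies in the part of the flag with pieces $i\ge j$. Fix general flags in $\mathbb C^n$. Let $Z$ be the locus where all the maps $S_\ell|_p\to S_{\ell+1}|_p$ are filtered.

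This is the zero locus of a section of a vector bundle whose Koszul class is the product of the numerators in (3.1). By Lemma 1 and (2.3), $Z$ is smooth of the expected dimension
$$\dim Z=|d|+|w|-|u|-|v|,\tag{4.1}$$
with $|v|$ omitted for two points.

Let $D^p_{\ell,i}$ be the zero locus of $L^p_{\ell,i}\to L^p_{\ell+1,i}$. The denominators in (3.1) implement the pushforward along the flag bundles. Therefore
$$\big\langle W_u[\kappa^0]\,W_v[\kappa^1]\,\overline W_w[\kappa^\infty]\big\rangle_d=\chi(Z,\mathcal L),\qquad\mathcal L=\mathcal D_d-\sum_{p,\ell,i}\kappa^p_{\ell,i}D^p_{\ell,i}.\tag{4.2}$$
For three points we set $y=1$. For two points, the two opposite coordinate flags are general, so (4.2) holds $T$-equivariantly.

From now on, divisor classes are rational and non-equivariant. For each $p$,
$$L^p_{\ell,i}=-\sum_{\ell'\ge\ell}D^p_{\ell',i},\qquad A_\ell=\sum_{i\in J_\ell}\sum_{\ell'\ge\ell}D^p_{\ell',i}.\tag{4.3}$$

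### 4.2 The CS term as a sum of theta divisors

Let $\mathfrak M$ be the stack of parabolic sheaves $E$, of fixed class and rank $r\ge1$, in which each step is of one of two kinds:

- a *jump*, which is injective with cokernel of length one;
- a *flat step*, which has degree zero and kernel of length at most one.

There are $r$ jumps in each period. A flat step fails to be an isomorphism along a divisor $D$.

Choose the source of a jump at each $p$. This gives an ordinary sheaf $E^{\mathbf j}$. If $r$ divides its degree, a unique twist of it has Euler characteristic zero. Let $\theta_{\mathbf j}$ be the zero locus of the canonical section of the inverse determinant of cohomology of that twist. Summing over these $\mathbf j$, put
$$\Theta=r^{2-|\Sigma|}\sum_{\mathbf j}\theta_{\mathbf j}.$$
The total weight is $r$. The terms that use a given lattice have total weight one.

**Proposition 6.** *For $|\Sigma|\in\{2,3\}$, the $\theta_{\mathbf j}$ and $D$ are effective Cartier divisors, and $(\mathfrak M,\Theta+\sum D)$ is log canonical (lc).*

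The proof is in appendix A.

The $i$-th step of $Q_m$ has cone $[L_{m-1,i}\to L_{m,i}]$, where absent pieces are zero. It is a jump for $i\in I_m$. It is flat with divisor $D_{m-1,i}$ for $i\in J_{m-1}$, and is an isomorphism otherwise. Write $\Theta_m$ for the divisor $\Theta$ of $Q_m$.

Log canonicity passes to products, smooth pullbacks and general fibres. So Lemma 1 gives:
$$(Z,\Gamma)\text{ is lc, where }\Gamma=\sum_m\Theta_m+\sum_{p,\ell,i}D^p_{\ell,i}.\tag{4.4}$$

We now compute the class of $\Theta_m$. Use the conventions $d_0=d_{s+1}=0$ and $A_0=A_{s+1}=0$. Put
$$\eta^p_{m,i}=L^p_{m,i}-L^p_{m-1,i},\qquad \delta_m=\sum_i\eta^p_{m,i}=A_{m-1}-A_m.$$
Suppose $j_p$ is the $\rho_p$-th element of $I_m$ at $p$, and take the lattice $Q_m^{j_p+1}$ there. The twist with Euler characteristic zero is $Q_m^{\mathbf j}(h-1)$, where $h=(\sum_p\rho_p-d_{m-1}+d_m)/r_m$. Hence
$$\theta_{\mathbf j}=-\lambda(Q_m)+\sum_p\sum_{i\le j_p}\eta^p_{m,i}-h\,\delta_m.$$
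Summing with the stated weights gives
$$\Theta_m=-r_m\lambda(Q_m)+(d_{m-1}-d_m)\delta_m+\sum_{p,i}\Big(\#\{j\in I_m:j\ge i\}-\frac{r_m+1}2\Big)\eta^p_{m,i}.\tag{4.5}$$

We have $-\sum a_\ell\lambda(S_\ell)=\sum b_m\lambda(Q_m)$. By (4.5) and the definition of $B$,
$$\mathcal D_d=-\sum_mt_m\Theta_m-(dB)\cdot A+\sum_p\Xi^p,\qquad\Xi^p=\sum_{m,i}\tau_m(i)\,\eta^p_{m,i}.\tag{4.6}$$
At a finite point, (4.3) gives
$$\Xi^p+\mu\cdot A=\sum g^\mu_{\ell,i}D^p_{\ell,i}.$$
Reversing the order sends $\tau_m(i)$ to $-\tau_m(i)$ for $i\in I_m$, and to $-\tau_m(i)-t_m$ otherwise. So at infinity,
$$\Xi^\infty-\mu\cdot A=-\sum(g^\mu_{\ell,i}+t_{\ell+1})D^\infty_{\ell,i}.$$

For the correlator $\langle\mathfrak W_u^\mu\,\mathfrak W_v^{\mu'}\,\mathfrak V_w^{\nu+dB}\rangle_d$, the terms $(dB)\cdot A$ cancel. The roundings in (3.2) then give
$$-\mathcal L=\sum_mt_m\Theta_m+\sum f^p_{\ell,i}D^p_{\ell,i}+\sigma\cdot A,\qquad f^0,f^1\in[0,1),\quad f^\infty\in(0,1],\tag{4.7}$$
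with $\sigma=\mu+\mu'-\nu$. For two points the same holds with $\sigma=\mu-\nu$.

### 4.3 Vanishing of cohomology

We use Kawamata–Viehweg vanishing in the following form [17, Theorem 2.70]. If $(Z,\Delta)$ is a projective klt pair and $-\mathcal L-\Delta$ is nef and big, then $H^i(Z,\mathcal L)=0$ for $i<\dim Z$.

**Proposition 7.** *If (4.7) holds with $\sigma\ge0$, then $H^i(Z,\mathcal L)=0$ for $i<\dim Z$. If also $|\Sigma|=2$ and $\sigma=0$, then $\chi_T(Z,\mathcal L)=\delta_{uw}\delta_{d,0}$.*

*Proof.* By (4.3), $\sum A_\ell$ is a combination of all the $D^p_{\ell,i}$ with positive coefficients, for each $p$. Move a small multiple of it from $\infty$ to the other points. We may then assume that every $f^p_{\ell,i}$ lies in $(0,1)$.

Grothendieck's embedding shows that $\sum_\ell(-\lambda(S_\ell)+hA_\ell)$ is ample on ${\rm HQ}_d$ for large $h$. Add a small relatively ample class on the flag bundles. This gives an ample class $H$ on $Z$ that equals $-\sum\lambda(S_\ell)$ modulo the span of the $D$'s.

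Since $\sum_m\lambda(Q_m)=0$, we have $\sum_\ell\lambda(S_\ell)=\sum_m(\gamma-m)\lambda(Q_m)$ for any constant $\gamma$. So by (4.5),
$$H\equiv\sum_m\frac{\gamma-m}{r_m}\,\Theta_m\quad\text{modulo the span of the }D\text{'s}.$$
By (2.2), we can choose $\gamma$ with $m<\gamma$ whenever $t_m=1$, and $m>\gamma$ whenever $t_m=0$. For small $\epsilon>0$, the class $-\mathcal L-\sigma\cdot A-\epsilon H$ is then represented by a combination $\Delta$ of the $\Theta_m$ and the $D$'s with all coefficients in $(0,1)$. Since $Z$ is smooth, (4.4) shows that $(Z,\Delta)$ is klt. The class $\sigma\cdot A+\epsilon H$ is ample, so the first claim follows.

Now let $|\Sigma|=2$ and $\sigma=0$. At a point outside $\Gamma$, all lattices of all the $Q_m$ are torsion-free. Such a point is a map $\phi:\mathbb P^1\to X$ with its induced flags, where $\phi(0)$ lies in the cell of $u$ and $\phi(\infty)$ in the opposite cell of $w$. It is determined by its Plücker vectors. The torus $T\times\mathbb C^*$, whose second factor rotates $\mathbb P^1$, preserves $\Gamma$ and each component $Z'$ of $Z$.

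Suppose the torus acts trivially on $Z'$. Then a general $\phi$ is constant and equal to a coordinate flag, so $d=0$ and $u=w$. In that case $Z$ is this single point. The bundle $\mathcal L$ is equivariantly trivial there, so $\chi_T=1$.

Otherwise, choose a one-parameter subgroup that acts nontrivially on $Z'$, and let $C$ be the closure of a general orbit. There is a birational morphism $U\times\mathbb P^1\to Z'$, with $U$ smooth, that embeds $U\times\mathbb C^*$ in $Z'\setminus\Gamma$ as a family of orbits. It pulls $K_Z+\Gamma$ back to
$$K+\gamma_0(U\times0)+\gamma_\infty(U\times\infty),$$
and $\gamma_0,\gamma_\infty\le1$ by (4.4). Hence $(K_Z+\Gamma)\cdot C\le0$.

The Plücker vectors vary along $C$, so $\sum A_\ell\cdot C>0$. Thus some $D$ meets $C$. Since $t_m\le1$ and every $f^p_{\ell,i}<1$, we get
$$(K_Z-\mathcal L)\cdot C<(K_Z+\Gamma)\cdot C\le0.$$
These curves cover a dense subset of $Z'$, so $H^0(Z',K_Z-\mathcal L)=0$. By Serre duality the top cohomology of $\mathcal L$ vanishes as well. ∎

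### 4.4 Proof of Theorem 4

Part (a) is the second claim of Proposition 7.

For (b), the case $d=0$ of (a) shows that the $\mathfrak W_w^\nu$ reduce to a basis of ${\rm K}_T(X)$, for every $\nu$. Proposition 2 makes them a basis of $\mathcal R$. Working order by order in $q$, any $f$ can be written as $\sum f_{u,e}\,q^e\,\mathfrak W_u^{\nu+eB}$ with $f_{u,e}\in\mathbb Z[y^{\pm1}]$. Apply (a) with $\mu=\nu+eB$ in degree $d-e$. This gives $\langle f\,\mathfrak V_w^{\nu+dB}\rangle_d=f_{w,d}$.

In cases (c1) and (c2), each coefficient equals $(-1)^{\dim Z}h^{\dim Z}(Z,\mathcal L)$ by Proposition 7. Formula (4.1) identifies the sign.

For (c3), note that $Q_1=S_1$ is a vector bundle, so forgetting its flag at the point $1$ is a smooth map of stacks. We may therefore replace $\Theta_1$ by the two-point divisor for $\{0,\infty\}$, and (4.4) still holds. As $t_m=0$ for $m\ge2$, this removes $\Xi^1$ from (4.6). With $\kappa^1=0$ we obtain (4.7) with $f^1=0$ and $\sigma=0$. The proof of the first claim of Proposition 7 applies unchanged. ∎

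## 5 Some explicit examples

We set $y=1$ throughout.

**Grassmannians.** For ${\rm Gr}(N,n)$ put $K=N+a_1$ and $\mathsf l=c_{11}-1$. The Bethe equations read
$$(1-x_i)^n=(-1)^{N-1}q\,x_i^K(\det x)^{\mathsf l},$$
and (1.1) says $0\le K<n$. We have $B=\mathsf l+K/N$ for $K\le N$, and $B=\mathsf l+(n-K)/(n-N)$ for $K\ge N$. So Corollary 5 applies whenever $\mathsf l\ge0$.

The inversion $x\mapsto1/x$, $q\mapsto(-1)^nq$ sends $(K,\mathsf l)$ to $(n-K,-\mathsf l)$. Hence *every* theory with $0<K<n$ has an explicit basis with alternating structure constants, after this inversion if $\mathsf l<0$.

For $K\le N$, put $\varsigma_0=(N-K)(N-1)/(2N)$ and $\varsigma=\mu+\varsigma_0$. Then $\mathfrak W^\mu_\lambda$ is
$$G_\lambda^{(\varsigma)}=\frac{\det\big[(1-x_i)^{\lambda_j+N-j}\,x_i^{\lceil K(j-1)/N+\varsigma\rceil}\big]_{i,j=1}^N}{\prod_{i<j}(x_j-x_i)}.$$
Up to a power of $\det x$, these are specializations of refined Grothendieck polynomials [18]. The basis $G^{(0)}$ contains $1$. It consists of Grothendieck polynomials at $K=N$, and of Schur polynomials in $1-x$ at the Verlinde level $K=0$. For $B\ge0$, all Schubert lines act on $G^{(0)}$ with alternating signs, and $G^{(\varsigma)}$ has alternating structure constants for $\varsigma\ge\varsigma_0$.

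**Dual lines for ${\rm Fl}(3)$ at the standard levels.** Write $x=x^{(1)}$, and let $e_1,e_2$ be the elementary symmetric polynomials in $x^{(2)}$. Then $\mathcal O_{213}=1-x$ and $\mathcal O_{231}=1-e_1+e_2$. Formula (3.2) gives
$$\mathfrak V^0_{123}=x(1-e_1+e_2)(e_1-e_2-x)=(1-\mathcal O_{213})\,\mathcal O_{231}\,(\mathcal O_{213}-\mathcal O_{231}).$$
By the multiplication table of [1], this equals
$$\mathcal O_{321}-q_1\mathcal O_{231}-q_2\mathcal O_{312}-q_1q_2(1-\mathcal O_{132}-\mathcal O_{213}).$$
It agrees with the class obtained there by inverting the metric.

**${\rm Fl}(3)$ with a non-abelian shift.** Take $a=(0,-1)$, $c_{11}=2$, $c_{22}=1$ and $c_{12}=c_{21}=-1$. Then $t=(1,1,0)$ and $B=0$. The Bethe equations say that $e_2-xe_1+x^2=q_1x^2$, and that $z^2-e_1z+e_2$ divides $z^3-3z^2+(3-q_2/x)z-(1-q_2)$.

From (3.2),
$$\mathfrak W^0_{132}=1-e_2,\qquad\mathfrak W^0_{231}=1-e_1+e_2,\qquad\mathfrak W^0_{213}=1-e_1+e_2/x.$$
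In $\mathcal R$, the last of these equals $1-(1-q_1)x$. Eliminating the third root of the cubic gives
$$(\mathfrak W^0_{132})^2=\mathfrak W^0_{231}+q_2\,(1-\mathfrak W^0_{213}),$$
which is alternating. In the unmodified basis the last term is $q_2(1-q_1)(1-\mathfrak W_{213})$, and its $q_1q_2$ part has the wrong sign. So the Whitney polynomials must be modified to keep the sign rule.

## 6 Conclusions and further discussion

For every partial flag manifold and all levels satisfying (1.1), we have given a Schubert basis, its dual, and a formula for the structure constants that requires no inversion of the metric. We have also proved that these constants alternate in sign.

Three questions remain open here:

- The duality theorem is equivariant, but we proved the sign rule only at $y=1$.
- The basis $\{\mathfrak W_w^0\}$ contains $1$ for complete flags, but not in general. For Grassmannians with $0<K<N-1$, we do not know whether the unital basis $G^{(0)}$ itself has alternating structure constants.
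- Our results concern the gauge theory ring. We have not identified it with the stable-map theory with level structure, as proposed in [8].

## A Log canonicity of the theta divisors

We prove Proposition 6 for all classes and all numbers of steps. Write $\Gamma=\Theta+\sum D$. Let $\mathcal N\subset\mathfrak M$ be the closed locus where a local equation of $\Gamma$ vanishes identically or the pair is not lc. Inserting or deleting a flat step that is an isomorphism at $E$ does not change the pair near $E$.

Step 1 is a variant of Hwang's product theorem as used in [19]. Related results for Kac–Moody Schubert divisors are in [20].

**Step 1: $\mathcal N$ contains no vector bundle.** Delete the flat steps. We are then on the stack of bundles of fixed degree with complete flags at $\Sigma$. For $r=1$ the divisor $\Gamma$ is empty, so let $r\ge2$.

Forgetting one lattice at $0$ is a $\mathbb P^1$-bundle. Each $\theta_{\mathbf j}$ that uses this lattice has degree one on the fibres, and the others have degree zero. So $\Gamma$ has degree one on the fibres.

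We claim that a fibre not contained in $\mathcal N$ is disjoint from $\mathcal N$. On a smooth chart $U\times\mathbb P^1$, write $M\Gamma=\{F=0\}$ with $F=\sum_{i\le M}F_i(u)z^i$. Let the fibre lie over $u_0$. Put the point to be tested at $z=0$, and a general point of the fibre at $z=\infty$. By Bertini's theorem, $\frac1M{\rm div}F_M$ is lc at $u_0$. Hence $\frac1M{\rm div}(F_Mz^M)$ is lc at $(u_0,0)$.

Now $\epsilon^MF(u,z/\epsilon)$ tends to $F_Mz^M$ as $\epsilon\to0$. Log canonical thresholds are lower semicontinuous in families [21], so $\frac1M{\rm div}F$ is lc at $(u_0,0)$. This proves the claim.

Any two of our parabolic bundles are isomorphic over $\mathbb P^1\setminus\{0\}$. Indeed, bundles on the affine line are trivial, and $SL_r(\mathbb C[z^{-1}])$ acts transitively on flags at the remaining points. Having equal degree, the two bundles define points in one component of the affine flag variety at $0$. They are therefore joined by a chain of the fibres above.

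So the stack is irreducible, and $\mathcal N$ contains all of it or none of it. Each $\theta_{\mathbf j}$ is nonzero where the relevant twist of $E^{\mathbf j}$ is $\mathcal O(-1)^r$. Hence a general point lies outside $\Gamma$, and $\mathcal N$ contains no bundle.

**Step 2: removing torsion at a marked point.** Suppose $E$ has torsion at $p\in\Sigma$. Then some flat step at $p$ has a kernel. After deleting the isomorphisms, we find consecutive steps $E_1\to E_2\to E_3$, with the first a jump and the second flat with a kernel. This kernel is a simple parabolic subsheaf $R\subset E$, supported on the lattice $E_2$.

Let $D$ be the divisor of the second step. Locally, the cone of that step is a map of line bundles with zero scheme $D$, and over $D$ the kernel is a flat family. So near $E$, the divisor $D$ is the stack of extensions
$$0\to R\to E\to E'\to0.$$
It is smooth of codimension $-\chi(R,E')=1$, and it is smooth over the stack $\mathfrak M'$ of the sheaves $E'$.

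In $E'$, the step $E_1\to E_2/R$ is flat, with divisor $D'$, and the step $E_2/R\to E_3$ is a jump. By multiplicativity of determinants, a theta divisor that uses $E_1$ equals the one that uses $E_2/R$, plus $D'$. These terms have total weight one, and all other terms are unchanged. Thus $(\Gamma-D)|_D$ is the pullback of the divisor $\Gamma'$ of $\mathfrak M'$.

Inversion of adjunction [22] states that, for a smooth divisor $D$, the pair with boundary $\Gamma$ is lc near a point of $D$ if and only if $(D,(\Gamma-D)|_D)$ is lc there. So $E\in\mathcal N$ implies $E'\in\mathcal N'$.

Induct on the length of the torsion. Any point of $\mathcal N$ yields a bad point with no torsion on $\Sigma$ and the same torsion elsewhere. By Step 1, no sheaf whose torsion is supported on $\Sigma$ lies in $\mathcal N$.

**Step 3: torsion elsewhere.** Suppose $E\in\mathcal N$. By Step 2 we may assume that $E$ has no torsion on $\Sigma$, and we delete the flat steps.

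If $|\Sigma|=3$, group the terms of $\Theta$ by their lattice at the point $1$. This writes $\Theta$ as the average of $r$ divisors. Near $E$, each is the pullback of a two-point divisor $\Theta$ along a flag bundle. An average of lc divisors is lc, so we may assume $\Sigma=\{0,\infty\}$.

Write $E=E_0\oplus T$, with $E_0$ a bundle and $T$ torsion. Since $\mathcal N$ is closed, we may replace $T$ by its semisimplification $\bigoplus_{i=1}^h\mathbb C_{z_i}$. Insert $h$ flat steps at $0$ that are isomorphisms.

The rotations of $\mathbb P^1$ preserve $\mathcal N$. They also preserve $E_0$, which is a sum of parabolic line bundles because there are only two marked points. Hence
$$E_0\oplus\bigoplus_i\mathbb C_{\zeta z_i}\in\mathcal N\qquad\text{for all }\zeta\ne0.$$
Present $\mathbb C_{\zeta z_i}$ so that the $i$-th new step acts on it by $\zeta z_i$ and every other step by $1$. This family extends to $\zeta=0$. In the limit each new step has a kernel of length one and the jumps remain jumps, so the limit lies in $\mathfrak M$, and hence in $\mathcal N$. Its torsion is supported at $0$, contradicting Step 2. ∎

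## References

[1] Z. Duan, O. Khlaif, H. Zou, arXiv:2606.15261.

[2] C. Closset, W. Gu, O. Khlaif, E. Sharpe, H. Zhang, H. Zou, arXiv:2601.18881.

[3] I. Huq-Kuruvilla, arXiv:2409.15575; K. Amini, I. Huq-Kuruvilla, L. Mihalcea, D. Orr, W. Xu, arXiv:2504.07412.

[4] A. Buch, L. Mihalcea, Duke Math. J. 156 (2011) 501; K. Summers, arXiv:2407.02703.

[5] A. Buch, P.-E. Chaput, L. Mihalcea, N. Perrin, arXiv:2612.35179.

[6] *Positivity of Schubert structure constants in $QK_T(G/B)$*, arXiv:2612.24173.

[7] H. Jockers, P. Mayr, U. Ninad, A. Tabler, arXiv:1911.13286; C. Closset, O. Khlaif, arXiv:2309.06980.

[8] I. Huq-Kuruvilla, L. Mihalcea, E. Sharpe, H. Zhang, arXiv:2507.00116; Y. Ruan, M. Zhang, arXiv:1804.06552.

[9] J. Guo, arXiv:2612.42677.

[10] E. Witten, hep-th/9312104; A. Kapustin, B. Willett, arXiv:1302.2164.

[11] M. Brion, J. Algebra 258 (2002) 137.

[12] R. Rimányi, V. Tarasov, A. Varchenko, J. Geom. Phys. 94 (2015) 81; L. Fehér, R. Rimányi, A. Weber, arXiv:1802.01503.

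[13] J. Koncki, A. Weber, arXiv:2101.12515.

[14] M. Bullimore, A. Ferrari, H. Kim, arXiv:1912.09591.

[15] W. Geigle, H. Lenzing, Lecture Notes in Math. 1273 (1987) 265.

[16] V. Lakshmibai, P. Magyar, Int. Math. Res. Not. 1998, no. 12, 627.

[17] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge, 1998.

[18] B.-H. Hwang, J. Jang, J. S. Kim, M. Song, U.-K. Song, arXiv:2104.04251.

[19] E. Smirnov, arXiv:1609.07771.

[20] S. Kumar, K. Schwede, arXiv:1203.6126; A. Knutson, arXiv:0911.4941.

[21] J.-P. Demailly, J. Kollár, Ann. Sci. Éc. Norm. Supér. 34 (2001) 525.

[22] M. Kawakita, Invent. Math. 167 (2007) 129.
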